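\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thm0}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question0}[thm0]{Question}
\def\kk{\Bbbk}
\def\C{\mathcal{C}}
\def\n{\mathfrak{n}}
\def\m{\mathfrak{m}}
\def\ot{\otimes}
\def\T{\mathsf{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\GKdim}{GKdim}

\begin{document}
\title[Finite generation of cohomology]{\bf Finite generation of cohomology under monoidal Morita-Takeuchi equivalence}
\author{Claude}
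\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two affine Noetherian pointed PI Hopf algebras with monoidally equivalent comodule categories. One is twisted Calabi-Yau (CY), while the cohomology ring of the other is not finitely generated, even modulo nilpotent elements. More generally, the even invariants of any finite dimensional representation of a finite dimensional Lie algebra form a retract of the cohomology ring of a Noetherian Hopf algebra that is monoidally equivalent to a twisted CY one.
\end{abstract}

\maketitle

\section*{Introduction}

Two Hopf algebras are monoidally Morita-Takeuchi equivalent when their comodule categories are equivalent as linear monoidal categories. Wang, Yu and Zhang \cite{wyz} asked whether such an equivalence preserves the twisted Calabi-Yau (CY) property, homological smoothness and the global dimension. They proved that the twisted CY property passes from $H$ to $L$ once $L$ is known to be homologically smooth.

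Much has been learned since. Zhu \cite{zhu} found an equivalent pair with global dimensions $1$ and $\infty$. He also proved that, for Hopf algebras of type $\mathrm{FP}_\infty$, if $H$ is Artin-Schelter (AS) regular then $L$ is AS-Gorenstein of the same dimension. Ren and Zhu \cite{rz} showed that the Gorenstein global dimension is invariant, so the two global dimensions agree whenever both are finite; see also \cite{bi3}.

Thus a Hopf algebra $L$ equivalent to a twisted CY one may be singular, and one would like to know how bad its singularities can be. Those of Zhu's example are of hypersurface type. Moreover, the cohomology ring $\Ext^*_L(\kk,\kk)$ is finitely generated when $L$ is finite dimensional and cocommutative \cite{fs}, and the same is conjectured for all finite tensor categories \cite{eo}. The behaviour of this property under duality and deformation is studied in \cite{np}. This suggests the following weakening of the question in \cite{wyz}.

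\begin{question0}\label{Q1}
Let $H$ and $L$ be monoidally Morita-Takeuchi equivalent Noetherian Hopf algebras, with $H$ twisted CY. Is the algebra $\Ext^*_L(\kk,\kk)$ finitely generated?
\end{question0}

Our main result is that the answer is negative, even among pointed Hopf algebras that satisfy a polynomial identity (PI). We work over $\kk=\mathbb{C}$.

\begin{thm0}[Theorem \ref{thm main}]\label{A}
There are affine Noetherian pointed PI Hopf algebras $H$ and $L$ of Gelfand-Kirillov dimension $21$ such that
\begin{enumerate}
\item[(i)] $H$ and $L$ are monoidally Morita-Takeuchi equivalent;
\item[(ii)] $H$ is twisted CY of dimension $21$;
\item[(iii)] neither $\Ext_L^*(\kk,\kk)$ nor the Hochschild cohomology ring $\HH^*(L)$ is finitely generated, even modulo the ideal generated by homogeneous nilpotent elements.
\end{enumerate}
\end{thm0}

The source of the failure is that arbitrary rings of linear invariants occur. For a graded algebra $R$, write $R_{ev}$ for its part of even degree.

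\begin{thm0}[Theorem \ref{thm univ}]\label{B}
Let $V\neq0$ be a finite dimensional representation of a finite dimensional Lie algebra $\n$. There are monoidally Morita-Takeuchi equivalent affine Noetherian Hopf algebras $H$ and $L$ such that $H$ is twisted CY and $\Sym(V)^{\n}_{ev}$ is a graded algebra retract of $\Ext_L^*(\kk,\kk)$. The Hopf algebra $H$ depends only on $\n$ and $\dim V$.
\end{thm0}

Both theorems come from one connected cogroupoid, whose objects are pairs $(q,\rho)$ consisting of a quadratic form and a representation that preserves it. At the objects $(q,0)$ we determine exactly when the Hopf algebra is twisted CY (Proposition \ref{prop cy}). At the objects $(0,\rho)$ its cohomology contains the even invariants of $\rho$ (Proposition \ref{prop inv}).

The ingredients have well-known origins. Clifford algebras occur as Galois objects in \cite{pv}, and the way we switch on $\rho$ follows the description of doubles as cocycle deformations in \cite{dt}. Our resolution is modelled on Tate's \cite{ta}, and Proposition \ref{prop cy} is the analogue of B\o gvad's criterion for Lie superalgebras \cite{bo}. The link between invariants and the cohomology of a Lie superalgebra with abelian odd part is standard. The non-finitely generated ring of invariants is Mukai's \cite{mu}, following Nagata. What is new here is that these singular algebras lie in the monoidal equivalence class of a Noetherian twisted CY Hopf algebra.

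These results are negative in nature. We do not settle the two harder positive problems in this area: the Brown-Goodearl question whether Noetherian Hopf algebras are AS-Gorenstein (see \cite{br}), and the questions of \cite{wyz} for involutory Hopf algebras in characteristic zero. In all our examples the antipode has order $4$.

\section{Preliminaries}

Throughout, $\kk=\mathbb{C}$, $\ot$ means $\ot_\kk$, and modules are left modules. The trivial module of an augmented algebra is written $\kk$, and $M^\T$ is the transpose of a matrix $M$.

\subsection{Cogroupoids}
A \emph{cogroupoid} $\C$ has a set of objects, algebras $\C(X,Y)$, algebra homomorphisms
$$\Delta^W_{X,Y}:\C(X,Y)\to\C(X,W)\ot\C(W,Y),\qquad \varepsilon_X:\C(X,X)\to\kk,$$
and linear maps $S_{X,Y}:\C(X,Y)\to\C(Y,X)$. The maps $\Delta$ and $\varepsilon$ satisfy the coassociativity and counit axioms, and
\begin{equation}\label{antipode}
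m(S_{X,Y}\ot1)\Delta^Y_{X,X}=\varepsilon_X(-)1,\qquad m(1\ot S_{Y,X})\Delta^Y_{X,X}=\varepsilon_X(-)1,
\end{equation}
where $m$ is multiplication. Each $\C(X,X)$ is then a Hopf algebra. The cogroupoid is \emph{connected} if all $\C(X,Y)$ are nonzero. We use Bichon's form of a theorem of Schauenburg.

\begin{thm}\cite[Theorems 2.10, 2.12]{bi1}\label{thm sch}
If $\C$ is a connected cogroupoid, then $\C(X,X)$ and $\C(Y,Y)$ are monoidally Morita-Takeuchi equivalent for all objects $X,Y$.
\end{thm}

\subsection{Calabi-Yau algebras}
An algebra $A$ is \emph{twisted CY of dimension $d$} if it has a finite resolution by finitely generated projective $A^e$-modules, $\Ext^i_{A^e}(A,A^e)=0$ for $i\neq d$, and $\Ext^d_{A^e}(A,A^e)$ is the bimodule $A$ twisted by an automorphism. By the K\"unneth formula, a tensor product of two twisted CY algebras is twisted CY, and the dimensions add. We collect the known facts that we need.

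\begin{lem}\label{lem known}
Let $H$ be a Hopf algebra.
\begin{enumerate}
\item[(i)] $\gldim H=\projdim_H\kk$ \cite[Section 2.4]{ll}.
\item[(ii)] If $H$ is affine Noetherian PI, then it is AS-Gorenstein of injective dimension $\GKdim H$ \cite[Theorems 0.1, 0.2]{wz}.
\item[(iii)] If $H$ is Noetherian and AS-Gorenstein of finite global dimension $d$, then it is twisted CY of dimension $d$ \cite[Lemma 1.3]{rrz}. In particular, $U(\n)$ is twisted CY of dimension $\dim\n$ for a finite dimensional Lie algebra $\n$.
\end{enumerate}
\end{lem}

\subsection{Rings of invariants}
Let $s=(s_1,\dots,s_9)\in\kk^9$ act on $\mathcal{S}=\kk[p_1,r_1,\dots,p_9,r_9]$ by $p_i\mapsto p_i$ and $r_i\mapsto r_i+s_ip_i$. The invariants of a linear subspace $\n\subseteq\kk^9$ are the polynomials killed by the derivations $\sum_is_ip_i\,\partial/\partial r_i$ for $s\in\n$.

\begin{thm}\cite{mu}\label{thm mukai}
There is a three dimensional subspace $\n\subseteq\kk^9$ such that $\mathcal{S}^\n$ is not finitely generated.
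\end{thm}

\begin{lem}\label{lem even}
For such $\n$, the algebra $\mathcal{S}^\n_{ev}$ is not finitely generated.
\end{lem}
\begin{proof}
Multiplication by the invariant $p_1$ identifies the odd part of $\mathcal{S}^\n$ with an ideal of $\mathcal{S}^\n_{ev}$. If $\mathcal{S}^\n_{ev}$ were finitely generated, this ideal would be finitely generated. Then $\mathcal{S}^\n$ would be a finite $\mathcal{S}^\n_{ev}$-module, and hence a finitely generated algebra.
\end{proof}

\section{Finite generation of cohomology}

\subsection{A cogroupoid of Clifford algebras}
Fix $n\geq1$, a closed subgroup $\Gamma\subseteq\GL_n$ and a finite dimensional Lie algebra $\n$. Put $Z=\mathcal{O}(\Gamma)$, and let $u=(u_{ij})$ be the matrix of coordinate functions.

An \emph{object} is a pair $(q,\rho)$, where $q$ is a symmetric $n\times n$ matrix and $\rho:\n\to\Lie\Gamma$ is a Lie algebra homomorphism such that
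\begin{equation}\label{inv}
\rho(t)q+q\rho(t)^\T=0\qquad\text{for all }t\in\n.
\end{equation}
In particular, all pairs $(q,0)$ and $(0,\rho)$ are objects.

\begin{defn}
Let $X=(q,\rho)$ and $Y=(q',\rho')$. The algebra $\C(X,Y)$ is generated by $Z$, $U(\n)$, an element $g$ and the entries of a column $x=(x_1,\dots,x_n)^\T$, subject to
\begin{align}
&g^2=1,\quad gx_i=-x_ig,\quad [g,Z]=[g,\n]=[x_i,Z]=0,\label{r1}\\
&x_ix_j+x_jx_i=(q-uq'u^\T)_{ij},\label{r2}\\
&[t,u]=u\rho'(t)-\rho(t)u,\quad [t,x]=-\rho(t)x\qquad(t\in\n).\label{r3}
\end{align}
Commutators with matrices are taken entrywise.
\end{defn}

\begin{lem}\label{lem basis}
Let $A$ be the Clifford algebra over $Z$ defined by \eqref{r2}. Then $\C(X,Y)=(A\rtimes\langle g\rangle)\#U(\n)$. In particular, $\C(X,Y)$ is nonzero, affine and Noetherian, and it is free over $A$ on both sides.
\end{lem}
\begin{proof}
The algebra $A$ is $Z$-free on the monomials $x_{i_1}\cdots x_{i_p}$ with $i_1<\dots<i_p$, and $g$ acts on it by the parity automorphism. Fix $t\in\n$ and abbreviate $\rho(t),\rho'(t)$ to $\rho,\rho'$. The rule $\delta_t(u)=u\rho'-\rho u$ defines a derivation of $Z$, since it is the difference of a left invariant and a right invariant vector field on $\Gamma$. Put $Q=q-uq'u^\T$. By \eqref{inv} for $Y$ and then for $X$,
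$$\delta_t(Q)=\rho uq'u^\T+uq'u^\T\rho^\T=-(\rho Q+Q\rho^\T).$$
Hence $\delta_t$ extends to a derivation of $A\rtimes\langle g\rangle$ with $\delta_t(x)=-\rho x$ and $\delta_t(g)=0$. Evaluation on $u$ and $x$ gives $[\delta_s,\delta_t]=\delta_{[s,t]}$. The resulting smash product has the presentation of $\C(X,Y)$. Filtering by the degree in $U(\n)$ yields a polynomial ring over $A\rtimes\langle g\rangle$, which is Noetherian.
\end{proof}

\begin{prop}\label{prop cog}
The algebras $\C(X,Y)$ form a connected cogroupoid. The structural maps restrict to the usual ones on $Z$ and $U(\n)$, the element $g$ is group-like, and
$$\Delta(x_i)=x_i\ot1+\sum_jgu_{ij}\ot x_j,\qquad\varepsilon(x_i)=0,\qquad S(x)=-gu^{-1}x.$$
\end{prop}
\begin{proof}
Let $X,Y$ be as above and let $W=(q'',\rho'')$. All the maps clearly respect \eqref{r1}, and $\varepsilon_X$ respects \eqref{r2} and \eqref{r3}. We again suppress $t$ in $\rho(t)$.

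In $\C(X,W)\ot\C(W,Y)$ write $u_1=u\ot1$ and $u_2=1\ot u$, so that $\Delta(u)=u_1u_2$. The element $x_i\ot1$ anticommutes with $\sum_lgu_{jl}\ot x_l$. Therefore the matrix of anticommutators of the $\Delta(x_i)$ is
$$(q-u_1q''u_1^\T)+u_1(q''-u_2q'u_2^\T)u_1^\T=q-\Delta(u)q'\Delta(u)^\T.$$
Moreover,
\begin{align*}
[\Delta t,\Delta u]&=(u_1\rho''-\rho u_1)u_2+u_1(u_2\rho'-\rho''u_2)=\Delta(u)\rho'-\rho\Delta(u),\\
[\Delta t,\Delta x]&=-\rho x\ot1+g(u\rho''-\rho u)\ot x-gu\ot\rho''x=-\rho\Delta(x).
\end{align*}
So $\Delta^W_{X,Y}$ is an algebra homomorphism. Coassociativity and the counit axiom hold on the generators.

Next we check that $S_{X,Y}$ is a well-defined anti-homomorphism. In $\C(Y,X)$, the matrix of anticommutators of the entries of $-gu^{-1}x$ is
$$-u^{-1}(q'-uqu^\T)(u^{-1})^\T=q-u^{-1}q'(u^{-1})^\T,$$
which is the image of the right side of \eqref{r2}. In the same algebra, $[t,u^{-1}]=u^{-1}\rho'-\rho u^{-1}$ and $[t,u^{-1}x]=-\rho u^{-1}x$. As $S(t)=-t$, these are the images of the relations \eqref{r3}. The identities \eqref{antipode} hold on the generators, and so they hold everywhere because $S$ is anti-multiplicative. Connectedness follows from Lemma \ref{lem basis}.
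\end{proof}

Note that $S_{Y,X}S_{X,Y}$ is conjugation by $g$. In particular, all antipodes are bijective.

\subsection{Homological properties of the cogroupoid}
Let $\Lambda$ be the exterior algebra on $E=\operatorname{span}(x_1,\dots,x_n)$, and let $D=\Sym(E)$. Write $v_1,\dots,v_n$ for the dual basis of $E^*$ and $\partial_1,\dots,\partial_n$ for the corresponding partial derivatives on $D$. Recall the Koszul resolution of $\kk$ over $\Lambda$:
\begin{equation}\label{koszul}
P=\Lambda\ot D,\qquad d(a\ot f)=\sum_iax_i\ot\partial_if.
\end{equation}
It is $\GL(E)$-equivariant and gives $\Ext^*_\Lambda(\kk,\kk)=\kk[v_1,\dots,v_n]$. A polynomial $f(v)$ of even degree $e$ is the class of the chain map $f(\partial):P\to P[e]$.

\begin{prop}\label{prop cy}
Let $X=(q,0)$ and $H=\C(X,X)$. The following are equivalent.
\begin{enumerate}
\item[(i)] The quadratic forms $v^\T\xi qv$, for $\xi\in\Lie\Gamma$, have no common zero in $\kk^n\setminus\{0\}$.
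\item[(ii)] $H$ has finite global dimension.
\item[(iii)] $H$ is twisted CY of dimension $\dim\Gamma+\dim\n$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $A$ be the Clifford algebra of $Q=q-uqu^\T$ over $Z$. We first prove that (i) is equivalent to $\projdim_A\kk<\infty$.

Let $\m\subset Z$ be the ideal of the identity element. The local ring $Z_\m$ is regular; let $z_1,\dots,z_r$ be a regular system of parameters, where $r=\dim\Gamma$. For any $A$-module $N$, the group $\Ext^i_A(\kk,N)$ is killed by $\m$, so it equals its localization $\Ext^i_{A_\m}(\kk,N_\m)$. The ring $A_\m$ is finite over $Z_\m$ and $A_\m/\m A_\m=\Lambda$. Hence it is a Noetherian local ring with residue field $\kk$. By taking a minimal free resolution, we see that $\projdim_A\kk$ is finite if and only if $\Ext^*_{A_\m}(\kk,\kk)$ is finite dimensional.

The entries of $Q$ lie in $\m$, so $Q=\sum_az_aQ^a$ with symmetric matrices $Q^a$ over $Z_\m$. Let $K$ be the exterior algebra on $e_1,\dots,e_r$, with parity operator $\sigma$ and contractions $\iota_a$. Give $e_a\in K$ and $E\subset D$ homological degree one. On the free left $A_\m$-module $F=A_\m\ot K\ot D$, define maps of degree $-1$ by
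\begin{gather*}
d_0=\sum_az_a\ot\iota_a\ot1,\qquad d_1=\sum_iR_{x_i}\ot\sigma\ot\partial_i,\\
d_2=-\tfrac12\sum_{a,i,j}Q^a_{ij}\ot(e_a\wedge-)\ot\partial_i\partial_j,
\end{gather*}
where $R_{x_i}$ is right multiplication. Then $d_0^2=d_2^2=0$, and $d_1$ anticommutes with $d_0$ and $d_2$. By \eqref{r2},
$$d_1^2=\tfrac12\sum_{i,j}Q_{ij}\ot1\ot\partial_i\partial_j=-(d_0d_2+d_2d_0).$$
So $d_0+d_1+d_2$ is a differential.

Filter $F$ by the degree in $D$; this filtration is finite in each homological degree. The associated graded differential is $d_0$. Since $A_\m$ is free over $Z_\m$, its homology is $\Lambda\ot D$, concentrated in $K$-degree zero. The next differential is that of \eqref{koszul}. Thus $F$ is a free resolution of $\kk$.

Only $d_2$ survives in $\Hom_{A_\m}(F,\kk)=K^*\ot\kk[v_1,\dots,v_n]$. Up to regrading, this is the Koszul complex of the quadratic forms
$$f_a=-\tfrac12\,v^\T Q^a(1)\,v,\qquad 1\leq a\leq r.$$
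Its total homology is a finitely generated module over $\kk[v]/(f_1,\dots,f_r)$, and it has this ring as a direct summand. It is therefore finite dimensional exactly when the $f_a$ have no common nonzero zero. The derivative of $Q$ at the identity in the direction $\xi\in\Lie\Gamma$ is
$$\sum_adz_a(\xi)\,Q^a(1)=-(\xi q+q\xi^\T).$$
So the $f_a$ span the space of forms in (i). This proves the claim.

Now $H=B\ot U(\n)$, where $B=A\rtimes\langle g\rangle$ is a Hopf algebra that is finite over its central subalgebra $Z$. Since $2$ is invertible, $\projdim_B\kk=\projdim_A\kk$. If (i) holds, Lemma \ref{lem known} shows that $B$ is twisted CY of dimension $r$, and (iii) follows. Clearly (iii) implies (ii). Finally, (ii) gives $\projdim_A\kk<\infty$ because $H$ is free over $A$, and hence it gives (i).
\end{proof}

For an object $(0,\rho)$, the Lie algebra $\n$ acts on $E$ through \eqref{r3}. The dual action is $t\cdot v_j=\sum_i\rho(t)_{ij}v_i$. Thus $E^*$ is the representation $V=\kk^n$ defined by $\rho$.

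\begin{prop}\label{prop inv}
Let $Y=(0,\rho)$ and $L=\C(Y,Y)$. Then $\gldim L=\infty$. The restriction map
$$\Ext^*_L(\kk,\kk)\longrightarrow\Ext^*_\Lambda(\kk,\kk)=\Sym(V)$$
has image $\Sym(V)^\n_{ev}$, and it has a graded algebra section over this image.
\end{prop}
\begin{proof}
Here $A=Z\ot\Lambda$. So $L$ is free over $\Lambda$, and $\projdim_L\kk\geq\projdim_\Lambda\kk=\infty$.

We make $P$ a complex of $L$-modules. Let $Z$ act through its counit, and let $\Lambda$ act by left multiplication. Let $g$ and $\n$ act diagonally on $\Lambda\ot D$, where $g$ is $-1$ on $E$. The relations \eqref{r1}--\eqref{r3} hold, since $u\rho(t)-\rho(t)u$ vanishes at the identity. The differential is $L$-linear by $\GL(E)$-equivariance. Thus $P\cong\kk$ in the derived category of $L$.

If $f\in\Sym(V)^\n$ is homogeneous of even degree $e$, then $f(\partial):P\to P[e]$ commutes with $Z$, $\Lambda$, $g$ and $\n$. It defines a class in $\Ext^e_L(\kk,\kk)$ that restricts to $f$. Products of polynomials correspond to composites of chain maps, so we obtain the required section.

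It remains to show that the image is no larger. For an $L$-module $M$, the space $\Hom_\Lambda(M,\kk)=(M/EM)^*$ carries natural actions of $g$ and $\n$, given by $(g\phi)(m)=\phi(gm)$ and $(t\phi)(m)=-\phi(tm)$. Let $P'$ be an $L$-projective resolution of $\kk$, and choose an $L$-linear comparison map $P'\to P$. Both complexes are $\Lambda$-projective resolutions of $\kk$. Hence $\Hom_\Lambda(P,\kk)\to\Hom_\Lambda(P',\kk)$ is an equivariant quasi-isomorphism. An $L$-linear cocycle on $P'$ is fixed by $g$ and killed by $\n$. So its class in $\Sym(V)$ is even and $\n$-invariant.
\end{proof}

\subsection{Main results}

\begin{thm}\label{thm univ}
Let $V$ be a representation of dimension $n\geq1$ of a finite dimensional Lie algebra $\n$. There are monoidally Morita-Takeuchi equivalent affine Noetherian Hopf algebras $H$ and $L$ such that $H$ is twisted CY of dimension $n^2+\dim\n$ and $\Sym(V)^\n_{ev}$ is a graded algebra retract of $\Ext^*_L(\kk,\kk)$. The Hopf algebra $H$ depends only on $\n$ and $n$.
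\end{thm}
\begin{proof}
Take $\Gamma=\GL_n$, $X=(I_n,0)$ and $Y=(0,\rho)$, where $\rho$ defines $V$. Put $H=\C(X,X)$ and $L=\C(Y,Y)$. They are affine Noetherian by Lemma \ref{lem basis}, and they are equivalent by Proposition \ref{prop cog} and Theorem \ref{thm sch}. Every quadratic form is $v^\T\xi v$ for some $\xi\in\mathfrak{gl}_n$, so Proposition \ref{prop cy} applies to $H$. Proposition \ref{prop inv} applies to $L$.
\end{proof}

To obtain PI algebras we use a commutative group $\Gamma$. It must contain Mukai's action and still be large enough for Proposition \ref{prop cy}(i).

\begin{thm}\label{thm main}
There are monoidally Morita-Takeuchi equivalent affine Noetherian pointed PI Hopf algebras $H$ and $L$ of Gelfand-Kirillov dimension $21$ with the following properties. The algebra $H$ is twisted CY of dimension $21$. Neither $\Ext^*_L(\kk,\kk)$ nor $\HH^*(L)$ is finitely generated modulo the ideal generated by homogeneous nilpotent elements.
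\end{thm}
\begin{proof}
Let $\Gamma\subset\GL_{18}$ be the group of block diagonal matrices with nine blocks
$$\begin{pmatrix}a_i&b_i\\0&a_i\end{pmatrix},\qquad a_i\neq0.$$
It is commutative of dimension $18$. Let $\n\subset\kk^9$ be as in Theorem \ref{thm mukai}, viewed as an abelian Lie algebra. For $s\in\n$, let $\rho(s)\in\Lie\Gamma$ have $i$-th block $\left(\begin{smallmatrix}0&s_i\\0&0\end{smallmatrix}\right)$. Put $X=(I_{18},0)$, $Y=(0,\rho)$, $H=\C(X,X)$ and $L=\C(Y,Y)$. As before, $H$ and $L$ are affine, Noetherian and monoidally Morita-Takeuchi equivalent.

Since $\Gamma$ is commutative, $Z$ commutes with $\n$ in both algebras. So each is a finite free module over the commutative subalgebra $Z\ot U(\n)$, and has Gelfand-Kirillov dimension $21$. This subalgebra is central in $H$, so $H$ is PI. In $L$ we have $EL=LE$ and $E^{19}=0$. Thus $EL$ is a nilpotent ideal with commutative quotient, and $L$ is PI.

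Both algebras are generated by the group-like elements $g$ and $a_i^{-1}$, together with the entries of the multiplicative matrices
$$\begin{pmatrix}gu&x\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&s\\0&1\end{pmatrix}\quad(s\in\n).$$
These matrices are upper triangular. So $H$ and $L$ are generated by pointed subcoalgebras, and hence are pointed.

The forms in Proposition \ref{prop cy}(i) are spanned by
$$v_{2i-1}^2+v_{2i}^2\quad\text{and}\quad v_{2i-1}v_{2i},\qquad 1\leq i\leq9.$$
Their only common zero is $0$. Therefore $H$ is twisted CY of dimension $18+3=21$.

With $p_i=v_{2i-1}$ and $r_i=v_{2i}$, the action of $\n$ on $\Sym(V)$ is that of Section 1.3. By Proposition \ref{prop inv}, $\Ext^*_L(\kk,\kk)$ surjects onto $\mathcal{S}^\n_{ev}$. This ring is reduced, and it is not finitely generated by Lemma \ref{lem even}. This proves the assertion for $\Ext^*_L(\kk,\kk)$.

Finally, $-\ot^{\mathbf L}_L\kk$ induces an algebra homomorphism $\HH^*(L)\to\Ext^*_L(\kk,\kk)$. It is split by the exact functor $M\mapsto M\ot L$ from modules to bimodules, where the left action is diagonal and the right action is on $L$. Hence $\HH^*(L)$ also surjects onto $\mathcal{S}^\n_{ev}$.
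\end{proof}

\begin{rem}
Setting $u=I$ in $L$ gives a quotient Hopf algebra $(\Lambda\rtimes\langle g\rangle)\#U(\n)$ of Gelfand-Kirillov dimension $3$. The proof of Proposition \ref{prop inv} applies to it unchanged, so its cohomology ring is not finitely generated either. The other $18$ dimensions in Theorem \ref{thm main} provide the twisted CY partner.
\end{rem}

\section{Examples}

\subsection{Example 1}
We write out the Hopf algebras of Theorem \ref{thm main}, renaming the two odd generators of the $i$-th block $x_i,y_i$. Both algebras are generated by central elements $a_i^{\pm1},b_i$, by $g,x_i,y_i$, and by the commuting primitive elements $s\in\n$. The relations \eqref{r1} hold, and odd generators from different blocks anticommute. The elements $g$ and $a_i$ are group-like, and
\begin{gather*}
\Delta(b_i)=a_i\ot b_i+b_i\ot a_i,\qquad \Delta(y_i)=y_i\ot1+ga_i\ot y_i,\\
\Delta(x_i)=x_i\ot1+ga_i\ot x_i+gb_i\ot y_i.
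\end{gather*}
In $H$, the space $\n$ is central and
$$2x_i^2=1-a_i^2-b_i^2,\qquad x_iy_i+y_ix_i=-a_ib_i,\qquad 2y_i^2=1-a_i^2.$$
In $L$, we have instead
$$x_i^2=y_i^2=x_iy_i+y_ix_i=0,\qquad [s,x_i]=-s_iy_i,\qquad[s,y_i]=0.$$

\subsection{Example 2}
Take $n=1$ and $\Gamma=\GL_1$. For $\n=0$, the objects $q=1$ and $q=0$ give the relations $2x^2=1-u^2$ and $x^2=0$. The global dimensions are $1$ and $\infty$, so this is a variant of the example in \cite{zhu}.

Now let $\n=\kk t$ and $\rho(t)=1$. The Hopf algebra $L$ at $(0,\rho)$ has infinite global dimension, and it is equivalent to the twisted CY Hopf algebra of dimension $2$ at $(1,0)$. Nevertheless, for any finite dimensional $L$-modules $M$ and $N$,
$$\Ext^i_L(M,N)=0\qquad\text{for }i\gg0.$$
Indeed, $\Ext^i_L(M,N)\cong\Ext_L^i(\kk,\Hom(M,N))$, so we may assume that $M=\kk$ and $N$ is simple. The ideal $xL=Lx$ is nilpotent, and $\overline L=L/xL=\kk[u^{\pm1},t]\ot\kk\langle g\rangle$ is commutative of global dimension $2$. So $N$ is one dimensional, and $t$ acts on it by a scalar $\lambda$. Since $L$ is free over the normal subalgebra $\Lambda$, there is a spectral sequence \cite[XVI.6]{ce}
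$$\Ext^p_{\overline L}\big(\kk,\Ext^j_\Lambda(\kk,N)\big)\Longrightarrow\Ext^{p+j}_L(\kk,N).$$
The element $t$ acts on $\Ext^j_\Lambda(\kk,N)=\kk v^j\ot N$ by $\lambda+j$. Hence the left side vanishes unless $j=-\lambda$ and $p\leq2$.

In \cite{wyz} it is shown that a Noetherian Hopf algebra of finite global dimension is twisted CY if it is equivalent to a twisted CY one. This example shows that finite global dimension cannot be replaced there by the eventual vanishing of $\Ext$ for each pair of finite dimensional modules.

\end{document}
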